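# On the Vacationing CEO Problem: An Elementary Proof of the Sum Rate

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the vacationing-CEO problem, two encoders observe a Gaussian source in independent noise, and each produces two descriptions. Soundararajan, Wagner and Vishwanath determined the sum rate for a class of distortion constraints. This paper gives a short, self-contained proof of their theorem for the whole class. The converse treats all three receivers by one application of the Cauchy–Schwarz inequality, and its only extremal entropy inequality is the Gaussian maximum entropy bound.

## I. Introduction

Two of the basic exact results in Gaussian network compression concern multiple descriptions (MD) and the CEO problem. Ozarow [1] showed that the El Gamal–Cover scheme [2] is optimal for two descriptions. Oohama [3], [4] and Prabhakaran, Tse and Ramchandran [5] showed that the Berger–Tung scheme [6] is optimal for the CEO problem. These converses rely on the entropy power inequality (EPI). Sum rate converses that avoid it were later found by Wang and Viswanath [7] for MD, and by Wang, Chen and Wu [8] for the CEO problem.

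Soundararajan, Wagner and Vishwanath [9] joined the two models. Each of two encoders sends a packet in each of two time slots, and the CEO may miss either slot. Their converse uses an estimation inequality from [8] at the individual receivers and an EPI-based inequality from [5] at the central receiver. It applies the EPI again within Ozarow's argument. It then meets the achievable rate through a partition of the parameter space and a second run of the converse calculation on Gaussian variables. The authors remark that their bound needs both CEO techniques. (Our comparisons are with [9]; the text of its journal version [10] was not available to us.)

We show that the estimation inequality is enough. The main change is to measure an encoder's pair of descriptions by an estimation error, where [9] uses a mutual information. All three distortion constraints then become instances of one linear inequality, and both uses of the EPI disappear. The hypothesis on the distortions enters in a single line, and the matching Gaussian scheme comes from a $2\times2$ determinant. We prove the CEO and MD inequalities that we need, so no result of [1]–[10] is assumed.

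Section II states the theorem, and Section III gives the coding scheme. The converse occupies Sections IV and V, which bound the rate of an arbitrary code and then construct a Gaussian scheme that does at least as well.

### A. Notation

Rates are in nats, $\dagger$ denotes transposition, and $|\cdot|$ is the Euclidean norm. For random vectors in $\mathbb R^n$, put $\langle A,B\rangle=\frac1n\mathbb E[A^\dagger B]$ and $\|A\|^2=\langle A,A\rangle$. MMSE stands for minimum mean squared error.

## II. Problem Statement and Main Result

Let $S,N_1,N_2$ be independent zero-mean Gaussian variables with positive variances $\sigma_S^2,\sigma_{N_1}^2,\sigma_{N_2}^2$, and let $X_k=S+N_k$. These variables are drawn independently $n$ times. Encoder $k\in\{1,2\}$ maps $X_k^n$ to messages $C_{k1}$ and $C_{k2}$, where $C_{kl}$ takes at most $e^{nR_{kl}}$ values.

Write $C_{k0}=(C_{k1},C_{k2})$. Receiver $l\in\{0,1,2\}$ must compute from $(C_{1l},C_{2l})$ an estimate with $\|S^n-\hat S_l^n\|^2\le D_l$, where $D_l>0$. The *sum rate* is the infimum of $R_{11}+R_{12}+R_{21}+R_{22}$ over all such codes and all $n$. An empty infimum is $+\infty$.

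A *Gaussian test channel* is a tuple $U=(U_{11},U_{12},U_{21},U_{22})$ with $U_{kl}=X_k+W_{kl}$. The two pairs $(W_{k1},W_{k2})\sim\mathcal N(0,\mathbf K_k)$ are independent of each other and of $(S,N_1,N_2)$. As in [9], let $\mathcal U$ consist of the test channels with

$$\operatorname{Var}(S\mid U_{1l},U_{2l})\le D_l\quad(l=1,2),\qquad \operatorname{Var}(S\mid U)\le D_0 .$$

Define

$$J(U)=I(X_1,X_2;U)+I(U_{11},U_{21};U_{12},U_{22}).$$

**Theorem 1** ([9]). *If*

$$\frac1{D_1}+\frac1{D_2}-\max\Big\{\frac1{\sigma_{N_1}^2},\frac1{\sigma_{N_2}^2}\Big\}-\frac1{\sigma_S^2}\ge\frac1{D_0},$$

*then the sum rate equals $\inf_{U\in\mathcal U}J(U)$.*

With $w_k=1/\sigma_{N_k}^2$ and $b_l=1/D_l-1/\sigma_S^2$, the hypothesis reads

$$b_0\le b_1+b_2-\max\{w_1,w_2\}.\tag{1}$$

We may assume $b_1,b_2\ge0$. Indeed, replacing $D_l$ by $\min\{D_l,\sigma_S^2\}$ for $l=1,2$ preserves (1), the sum rate and $\mathcal U$.

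If both $\mathbf K_k$ are nonsingular, expanding the two mutual informations gives

$$J(U)=\sum_{l=1}^2h(U_{1l},U_{2l})-\sum_{k=1}^2h(W_{k1},W_{k2}).\tag{2}$$

If some $\mathbf K_k$ is singular, then either $U$ determines $X_k$ or $U_{k1}=U_{k2}$, so $J(U)=\infty$.

## III. Achievability

The scheme is a corner point of the one in [9]. We select codewords by rejection sampling, as in [11]. This reproduces the law of the test channel in total variation, which, as in [12], makes a Markov lemma unnecessary.

Fix $\epsilon>0$ and a test channel with $J(U)<\infty$. For $k,l\in\{1,2\}$, put

$$V_{k1}=X_k,\quad V_{k2}=(X_k,U_{k1}),\quad R'_{kl}=I(V_{kl};U_{kl})+\epsilon,\quad I_l=I(U_{1l};U_{2l}).$$

For the pair of variables under consideration, $\imath(v;u)=\log[f(u|v)/f(u)]$ denotes the information density of $n$ independent copies.

### A. Codebook Generation

Codebook $(k,l)$ has $L_{kl}=\lceil ne^{nR'_{kl}}\rceil$ words, drawn independently from the law of $U_{kl}^n$. The indices of codebook $(2,l)$ are placed independently and uniformly in $\lceil L_{2l}e^{-n(I_l-2\epsilon)}\rceil$ bins.

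### B. Encoding

Encoder $k$ selects $U_{k1}^n$ and then $U_{k2}^n$. Given $V_{kl}^n=v$, it scans codebook $(k,l)$. It rejects a word $u$ if $\imath(v;u)>nR'_{kl}$, and otherwise accepts it with probability $e^{\imath(v;u)-nR'_{kl}}$. It selects the first accepted word, or the first word if none is accepted. Encoder 1 sends the indices of its words, and Encoder 2 sends their bin numbers.

### C. Decoding at Individual Receivers

Receiver $l$ knows $U_{1l}^n$. It searches the announced bin for a unique word $u$ with $\imath(U_{1l}^n;u)>n(I_l-\epsilon)$, and uses the first word of the codebook if the search fails. It applies the linear MMSE estimator of the test channel letter by letter. It then projects the result onto the ball of radius $2\sigma_S\sqrt n$ about the origin.

### D. Decoding at Central Receiver

Receiver 0 runs both searches, applies the linear MMSE estimator based on all four words, and projects onto the same ball.

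**Lemma 1.** *The sum rate is at most $\inf_{U\in\mathcal U}J(U)$.*

The routine error analysis is in the Appendix.

## IV. Lower Bound

We use the maximum entropy bound in the following form. Suppose that, given $B$, the vector $A\in\mathbb R^n$ is Gaussian with covariance $s\mathbf I$, where $s>0$. If $\hat A$ is a function of $(B,M)$, then

$$I(A;M\mid B)\ge h(A\mid B)-h(A-\hat A)\ge\frac n2\log\frac{s}{\|A-\hat A\|^2}.\tag{3}$$

Let $G_k=N_k^n/\sigma_{N_k}$, a standard Gaussian vector. A *description* $M_k$ is any function of $X_k^n$ and of independent randomness private to Encoder $k$. We measure it by the fraction of the noise variance that it explains when the source is known:

$$p_k(M_k)=\big\|\mathbb E[G_k\mid S^n,M_k]\big\|^2=1-\big\|G_k-\mathbb E[G_k\mid S^n,M_k]\big\|^2 .$$

The next inequality is due to Wang, Chen and Wu [8]. We derive it by the usual argument for the Bayesian Cramér–Rao bound [13]; see [14] for an earlier use of Fisher information in the CEO problem.

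**Lemma 2.** *Let $M=(M_1,M_2)$ be descriptions, and let $\Delta=S^n-\mathbb E[S^n\mid M]$. Then*

$$\frac1{\|\Delta\|^2}\le\frac1{\sigma_S^2}+w_1p_1(M_1)+w_2p_2(M_2).\tag{4}$$

*Equality holds if $n=1$ and $(S,N_1,N_2,M)$ is jointly Gaussian with mean zero.*

*Proof.* The vector $T=S^n/\sigma_S^2-\sum_k\sqrt{w_k}\,G_k$ is jointly Gaussian with $(X_1^n,X_2^n)$ and uncorrelated with it. Hence $T$ is independent of $M$, and $\hat T=\mathbb E[T\mid S^n,M]$ satisfies

$$\langle\hat T,\Delta\rangle=\langle T,\Delta\rangle=\langle T,S^n\rangle=1 .$$

The pairs $(G_1,M_1)$ and $(G_2,M_2)$ are independent given $S^n$, so

$$\hat T=\frac{S^n}{\sigma_S^2}-\sqrt{w_1}\,\mathbb E[G_1\mid S^n,M_1]-\sqrt{w_2}\,\mathbb E[G_2\mid S^n,M_2].$$

Given $S^n$, the last two terms are independent and have mean zero. The three terms are therefore orthogonal, and $\|\hat T\|^2$ is the right side of (4). The Cauchy–Schwarz inequality now gives (4).

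In the Gaussian case, $\hat T$ is a linear combination of $\Delta$ and the entries of $M$. Both $\hat T$ and $\Delta$ are orthogonal to those entries. Thus $\hat T$ is a multiple of $\Delta$, and equality holds. ∎

Now fix a code that meets the distortion constraints, and put $p_{kl}=p_k(C_{kl})$ for $l=0,1,2$. Then

$$0\le p_{k1},p_{k2}\le p_{k0}<1,\qquad w_1p_{1l}+w_2p_{2l}\ge b_l\quad(l=0,1,2).\tag{5}$$

The ordering holds because further conditioning cannot increase an MMSE. The bound $p_{k0}<1$ follows from (3), since $I(G_k;C_{k0}\mid S^n)$ is finite. The linear inequalities follow from Lemma 2.

For $\theta\in[0,1]$ and $x_0,x_1,x_2\in[0,1)$, define

$$r_\theta(x_0,x_1,x_2)=\frac12\log\frac{1-\theta x_0}{(1-x_0)(1-\theta x_1)(1-\theta x_2)} .$$

This is Ozarow's bound in normalized variables. It is nondecreasing in each $x_l$, and it does not depend on $x_0$ when $\theta=1$. The next proof uses Ozarow's auxiliary variable [1], with the three-term decomposition that also appears in [15].

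**Lemma 3.** *For all $\theta_1,\theta_2\in[0,1]$,*

$$R_{11}+R_{12}+R_{21}+R_{22}\ge\frac12\log\frac{\sigma_S^4}{D_1D_2}+\sum_{k=1}^2r_{\theta_k}(p_{k0},p_{k1},p_{k2}).$$

*Proof.* The two encoders' messages are independent given $S^n$. Hence, for $l=1,2$,

$$n(R_{1l}+R_{2l})\ge H(C_{1l},C_{2l})=I(S^n;C_{1l},C_{2l})+H(C_{1l}\mid S^n)+H(C_{2l}\mid S^n).$$

By (3), the mutual information is at least $\frac n2\log(\sigma_S^2/D_l)$. It therefore suffices to show, for each $k$, that

$$H(C_{k1}\mid S^n)+H(C_{k2}\mid S^n)\ge n\,r_{\theta_k}(p_{k0},p_{k1},p_{k2}).\tag{6}$$

Fix $k$ and drop it from the notation. Put $\hat G_l=\mathbb E[G\mid S^n,C_l]$ and $Y=\sqrt\theta\,G+\sqrt{1-\theta}\,Z$, where $Z$ is a standard Gaussian vector independent of everything else. Since $H(C_1\mid S^n,Y)+H(C_2\mid S^n,Y)\ge H(C_0\mid S^n,Y)$, the left side of (6) is at least

$$I(Y;C_1\mid S^n)+I(Y;C_2\mid S^n)+I(G;C_0\mid S^n,Y).\tag{7}$$

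We apply (3) to each term. The vector $Y$ is standard Gaussian and independent of $S^n$, and

$$\|Y-\sqrt\theta\,\hat G_l\|^2=\theta(1-p_l)+1-\theta=1-\theta p_l\qquad(l=0,1,2).$$

So the first two terms of (7) sum to at least $-\frac n2\log[(1-\theta p_1)(1-\theta p_2)]$. This already proves (6) if $\theta=1$.

If $\theta<1$, then $G$ given $(S^n,Y)$ is Gaussian with covariance $(1-\theta)\mathbf I$. Estimate it by $\hat G_0+c\,(Y-\sqrt\theta\,\hat G_0)$. Since $\langle G-\hat G_0,\,Y-\sqrt\theta\,\hat G_0\rangle=\sqrt\theta\,(1-p_0)$, the best constant $c$ leaves the squared error

$$1-p_0-\frac{\theta(1-p_0)^2}{1-\theta p_0}=\frac{(1-\theta)(1-p_0)}{1-\theta p_0}.$$

So the last term of (7) is at least $\frac n2\log\frac{1-\theta p_0}{1-p_0}$, and (6) follows. ∎

## V. Equivalence of Achievable Sum Rate and Lower Bound

We first lower the parameters of the code to values that a test channel can match. This step takes the place of Lemmas 3, 5 and 6 of [9], and it is the only use of (1).

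**Lemma 4.** *Under (1) and (5), there are numbers $q_{kl}\in[0,p_{kl}]$ such that*

$$q_{k0}\le q_{k1}+q_{k2}\ \ (k=1,2),\qquad \sum_kw_kq_{kl}=b_l\ \ (l=1,2),\qquad \sum_kw_kq_{k0}\ge b_0.\tag{8}$$

*Proof.* For $l=1,2$, obtain $(q_{1l},q_{2l})$ by scaling $(p_{1l},p_{2l})$ down until the required equality holds. Put $q_{k0}=\min\{p_{k0},\,q_{k1}+q_{k2}\}$, and note that $q_{k0}\ge q_{k1}$.

If $q_{k0}=p_{k0}$ for both $k$, the last inequality in (8) is part of (5). Otherwise we may assume by symmetry that $q_{10}=q_{11}+q_{12}$, and then

$$w_1q_{10}+w_2q_{20}\ge w_1(q_{11}+q_{12})+w_2q_{21}=b_1+b_2-w_2q_{22}\ge b_0 .\qquad∎$$

We now build the test channel. As in [7, Sec. 5] and [9], its noise correlation is chosen by continuity.

**Lemma 5.** *If numbers $q_{kl}\in[0,1)$ satisfy (8), then there are $\theta_1,\theta_2\in[0,1]$ with*

$$\inf_{U\in\mathcal U}J(U)\le\frac12\log\frac{\sigma_S^4}{D_1D_2}+\sum_{k=1}^2r_{\theta_k}(q_{k0},q_{k1},q_{k2}).\tag{9}$$

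*Proof.* Fix $k$ and drop it from the notation. For $\theta\in[0,1]$, put

$$\mathbf v=\begin{pmatrix}\sqrt{q_1}\\ \sqrt{q_2}\end{pmatrix},\qquad 
\mathbf Q=\begin{pmatrix}1&\theta\sqrt{q_1q_2}\\ \theta\sqrt{q_1q_2}&1\end{pmatrix},\qquad 
m(\theta)=\mathbf v^\dagger\mathbf Q^{-1}\mathbf v=\frac{q_1+q_2-2\theta q_1q_2}{1-\theta^2q_1q_2}.$$

The matrix $\mathbf Q$ is positive definite, and multiplying out gives

$$(1-\theta m(\theta))\det\mathbf Q=(1-\theta q_1)(1-\theta q_2).\tag{10}$$

In particular, $m(1)<1$. Also $m(0)=q_1+q_2\ge q_0$.

Take the largest $\theta\in[0,1]$ with $m(\theta)\ge q_0$, and write $m=m(\theta)$. By continuity, $m=q_0$ or $\theta=1$. Either way, $q_0\le m<1$ and $r_\theta(m,q_1,q_2)=r_\theta(q_0,q_1,q_2)$.

Since $m<1$, the matrix $\mathbf K=\mathbf Q-\mathbf v\mathbf v^\dagger$ is positive definite, with determinant $(1-m)\det\mathbf Q$. By (10),

$$-\tfrac12\log\det\mathbf K=r_\theta(q_0,q_1,q_2).\tag{11}$$

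Restore the index $k$ and take $n=1$. Draw the pairs $(W_{k1},W_{k2})\sim\mathcal N(0,\mathbf K_k)$ independently of each other and of the sources, and let

$$U_{kl}=\sqrt{q_{kl}}\,X_k/\sigma_{N_k}+W_{kl}.$$

Given $S$, the pair $(U_{k1},U_{k2})$ has covariance $\mathbf Q_k$, and its covariance with $G_k$ is $\mathbf v_k$. Thus $p_k(U_{kl})=q_{kl}$ and $p_k(U_{k1},U_{k2})=m_k\ge q_{k0}$. By (8) and the equality case of Lemma 2, the individual MMSEs are exactly $D_1$ and $D_2$, and the central MMSE is at most $D_0$.

Given $S$, the variables $U_{1l}$ and $U_{2l}$ are independent with unit variance. Together with (11), this gives

$$h(U_{1l},U_{2l})=\log(2\pi e)+\frac12\log\frac{\sigma_S^2}{D_l},\qquad h(W_{k1},W_{k2})=\log(2\pi e)-r_{\theta_k}(q_{k0},q_{k1},q_{k2}).$$

Formula (2) holds whatever the coefficients of $X_k$ in $U$ are. So $J(U)$ equals the right side of (9).

If all four coefficients are positive, dividing each $U_{kl}$ by its coefficient gives a member of $\mathcal U$ with the same $J$. If a coefficient is zero, then $\mathbf K_k$ is diagonal, and $U_{kl}=W_{kl}$ is independent of the source and the other three outputs. Replacing each such output by $\eta X_k+W_{kl}$ with $\eta>0$ therefore increases no MMSE. By (2), the change in $J$ vanishes as $\eta\to0$, and (9) follows. ∎

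*Proof of Theorem 1.* Given a code that meets the distortion constraints, take $q_{kl}$ from Lemma 4 and then $\theta_k$ from Lemma 5. By Lemma 3 and the monotonicity of $r_\theta$,

$$R_{11}+R_{12}+R_{21}+R_{22}\ge\frac12\log\frac{\sigma_S^4}{D_1D_2}+\sum_{k=1}^2r_{\theta_k}(q_{k0},q_{k1},q_{k2})\ge\inf_{U\in\mathcal U}J(U).$$

Lemma 1 gives the reverse bound on the sum rate. ∎

## VI. Conclusion

Conditioned on the source, a vacationing-CEO code is a pair of two-description codes for the observation noises. When all descriptions are measured by estimation errors, the converse needs only three linear inequalities linking the two codes. The hypothesis of [9] allows both codes to be placed in the range $q_{k0}\le q_{k1}+q_{k2}$. In that range a Gaussian test channel attains Ozarow's bound with the prescribed individual errors.

## Appendix: Proof of Lemma 1

Let $U\in\mathcal U$ have $J(U)<\infty$. Multiplying all $W_{kl}$ by a constant slightly below 1 strictly decreases the three MMSEs and, by (2), changes $J$ arbitrarily little. So we may assume that the MMSE at Receiver $l$ is less than some $D_l'<D_l$. We use the scheme of Section III and let $n\to\infty$.

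*Rate.* Data processing gives $I_l\le I(V_{2l};U_{2l})$, so rounding up the number of bins costs $o(1)$ in rate. Also,

$$I(V_{k1};U_{k1})+I(V_{k2};U_{k2})=h(U_{k1})+h(U_{k2})-h(W_{k1},W_{k2}).$$

By (2), the total rate is

$$\sum_{k,l}R'_{kl}-I_1-I_2+4\epsilon+o(1)=J(U)+8\epsilon+o(1).$$

*Encoding.* Consider one selection, with input $v$ and rate $R'$. Let $\pi(v)$ be the probability of $\{u:\imath(v;u)\le nR'\}$ under $f(\cdot|v)$. Averaged over the codebook, each word is accepted independently with probability $e^{-nR'}\pi(v)$. An accepted word has law $f(\cdot|v)$ conditioned on that set. Hence the law of the selected word is within

$$1-\pi(v)+e^{-n\pi(v)}$$

of $f(\cdot|v)$ in total variation.

When $v$ has its i.i.d. test channel law, $\pi(v)\to1$ in probability by the law of large numbers, so this bound has expectation $o(1)$. The four selections use independent randomness. Replacing them one at a time by the ideal channels shows that the sources and the four selected words are jointly within $o(1)$, in total variation, of the i.i.d. test channel law.

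*Decoding.* It follows, again by the law of large numbers, that the selected word $U_{2l}^n$ passes Receiver $l$'s test with probability $1-o(1)$. Codebook $(2,l)$ is independent of $U_{1l}^n$, so $\mathbb E\,e^{\imath(U_{1l}^n;u)}=1$ for the word $u$ at any fixed index. By Markov's inequality, the expected number of words that pass is at most $L_{2l}e^{-n(I_l-\epsilon)}$. The bins are independent of the words and the selections. Thus the probability that a wrong word passes and lies in the announced bin is at most $e^{-n\epsilon}$.

*Distortion.* Projection onto a ball containing $S^n$ cannot increase the error. Therefore, outside an event $F$ of probability $o(1)$, we have $|S^n|\le2\sigma_S\sqrt n$ and $|S^n-\hat S_l^n|^2\le nD_l'$ for all three receivers. Fix the codebooks, the bins and the encoders' randomness so that $\Pr(F)=o(1)$ still holds. For this deterministic code, the Cauchy–Schwarz inequality gives

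$$\|S^n-\hat S_l^n\|^2\le D_l'+\frac1n\mathbb E\big[(|S^n|+2\sigma_S\sqrt n)^2\mathbf 1_F\big]\le D_l'+O\big(\sqrt{\Pr(F)}\big).$$

This is at most $D_l$ for large $n$. Since $\epsilon$ was arbitrary, the lemma follows. ∎
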